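\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hth}{\mathbb{H}^3}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}

\title[The critical power for logarithmic nonlinearities]{A short proof of the critical power for wave equations with logarithmic nonlinearity on $\hth$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Zhang proved that $p=3$ is critical for the shifted wave equation on $\hth$ with a nonlinearity of size $(\ln 1/|u|)^{1-p}|u|$ at the origin: small solutions are global if $p>3$, and all nontrivial compactly supported data lead to blow up if $1<p<3$. We give short proofs of both statements. Global existence comes from a time-independent weight, and blow up from one test function and an ordinary differential inequality. For the model nonlinearity, a change of test function also gives blow up at $p=3$.
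\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be the Laplace--Beltrami operator of $\hth$, and consider the Cauchy problem
\begin{equation}\label{nlw}
\begin{cases}
\partial_t^2u-(\Delta+1)u=F(u),\\
u(0,x)=\vep u_0,\quad u_t(0,x)=\vep u_1 .
\end{cases}
\end{equation}
The shift moves the bottom of the spectrum of $-\Delta$ to zero. We ask how fast $F$ must vanish at the origin for small solutions to be global.

On $\R^3$, with $F(u)=|u|^p$, John \cite{John} found the threshold $p=1+\sqrt2$. Its analogue in other dimensions is the subject of the Strauss conjecture \cite{Strauss}; see Sideris \cite{Sideris} and Georgiev--Lindblad--Sogge \cite{GLS}. On hyperbolic spaces linear waves decay exponentially, and even powers close to $1$ allow small global solutions; see Fontaine \cite{Fontaine}, Sire--Sogge--Wang \cite{SSW} and the references there. This led Wang and Zhang \cite{WZ}, following a question of Georgiev, to the family
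\begin{equation}\label{model}
F_p(u)=|u|\Big(\sinh^{-1}\frac1{|u|}\Big)^{1-p},\qquad p>1 .
\end{equation}
They showed that its critical power on $\hth$ is $3$, and Zhang \cite{Zhang} then found the same value on $\mathbb{H}^2$.

The purpose of this paper is to simplify the proof of the result of \cite{WZ}, which consists of the next two theorems. Throughout, $F\in C^1(\R)$ and $F(0)=F'(0)=0$. A weak solution is a continuous function which solves the Cauchy problem in the sense of distributions.

\begin{theorem}[Global existence]\label{thm-ge}
Let $p>3$ and suppose that
\begin{equation}\label{upper}
|F'(u)|\lesssim\Big(\ln\frac1{|u|}\Big)^{1-p},\qquad 0<|u|\ll1 .
\end{equation}
Then there is $\vep_0>0$, depending only on $F$, such that \eqref{nlw} has a weak solution $u\in C(\R\times\hth)$ whenever $|\vep|<\vep_0$ and $(u_0,u_1)\in C^1\times C$ obeys
\begin{equation}\label{data}
|u_0|+|\nabla u_0|+|u_1|\le(\cosh|x|)^{-1}.
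\end{equation}
\end{theorem}

In \cite{WZ} the right side of \eqref{data} is the smaller function $(\cosh|x|)^{-1-k}$, $k>0$.

\begin{theorem}[Formation of singularity]\label{thm-bu}
Let $1<p<3$. Let $F=F_p$ or, more generally, let $F$ be convex and satisfy, for some $q>1$,
\begin{equation}\label{lower}
F(u)\gtrsim|u|\Big(\ln\frac1{|u|}\Big)^{1-p}\quad(0<|u|\ll1),\qquad
F(u)\gtrsim|u|^q\quad(|u|\gg1).
\end{equation}
Then for every nontrivial $(u_0,u_1)\in C_c^1\times C_c$ and every $\vep>0$, problem \eqref{nlw} has no weak solution on $[0,\infty)\times\hth$. Its local solution becomes unbounded in finite time.
\end{theorem}

The existence proof in \cite{WZ} propagates the weight $e^{r}\langle t-r\rangle^{h}$, where $r=|x|$, and both the linear and the nonlinear estimate are split into three space-time regions. We observe that decay in $t-r$ is not needed. We use only the spherical function $r/\sinh r$, and the nonlinear estimate becomes one application of Fubini's theorem. The condition $p>3$ appears as the finiteness of $\int_0^\infty rV(r)\,dr$ for $V\sim(1+r)^{1-p}$. This is the integral in Bargmann's bound for the number of bound states \cite{Bargmann}.

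The blow up proof in \cite{WZ} adapts John's method. It builds pointwise lower bounds through two successive iterations, one for each inequality in \eqref{lower}. (In the Euclidean problem, Yang and Zhou \cite{YZ} replaced John's induction by an inequality of Gronwall type.) From \cite{John,WZ} we retain the use of positivity, Huygens' principle and backward uniqueness, but we need no quantitative lower bound on the solution, and neither iteration. Instead, we cut off the source to obtain a nonnegative supersolution with zero data. A version of the eigenfunction method of Kaplan \cite{Kaplan} and Glassey \cite{Glassey} then bounds its averages over large balls from \emph{above}, so strongly that it has to vanish.

The endpoint $p=3$ was left open in \cite{WZ}. It is not needed for the two theorems above, but the same argument reaches it with a different test function.

\begin{theorem}[Critical power]\label{thm-cr}
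The conclusion of Theorem \ref{thm-bu} also holds for $F=F_3$.
\end{theorem}

\subsection*{Organization of this paper}
Section \ref{sec-pre} contains two linear estimates, from which Theorem \ref{thm-ge} follows in Section \ref{sec-ge}. Theorems \ref{thm-bu} and \ref{thm-cr} are proved in Section \ref{sec-bu}. The appendix recalls how the classical solution formula is derived.

\subsection*{Notation}
\begin{itemize}
\item $A\lesssim B$ means $A\le CB$, where $C$ never depends on the large parameter $R$.
\item $O$ is a fixed origin and $r=|x|=d(O,x)$. The volume element is $dx=\sinh^2r\,dr\,d\omega$.
\item $M^tg(x)=\frac1{4\pi}\int_{|\omega|=1}g(\exp_x t\omega)\,d\omega$ is the mean of $g$ over the sphere of radius $|t|$ about $x$.
\end{itemize}

\section{Preliminary}\label{sec-pre}

On radial functions $\Delta=\partial_r^2+2\coth r\,\partial_r$, so
\begin{equation}\label{conj}
(\Delta+1)\frac{\phi(r)}{\sinh r}=\frac{\phi''(r)}{\sinh r}.
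\end{equation}
For continuous $f$ and data $(u_0,u_1)\in C^1\times C$, the unique weak solution of $\partial_t^2u-(\Delta+1)u=f$ is given by Kirchhoff's formula $u=u^0+Lf$ (see the appendix), where
\begin{equation}\label{kirch}
\begin{aligned}
u^0(t)&=\partial_t(\sinh t\,M^tu_0)+\sinh t\,M^tu_1,\\
Lf(t)&=\int_0^t\sinh s\,M^s[f(t-s)]\,ds .
\end{aligned}
\end{equation}
Thus $L$ preserves continuity and nonnegativity, and \eqref{nlw} is equivalent to
\[
u=\vep u^0+LF(u).
\]

If $z$ lies at distance $t$ from $x$, the law of cosines gives $\cosh|z|=\cosh r\cosh t-\sinh r\sinh t\cos\theta$, where $\theta$ is the angle at $x$. As $z$ ranges over the sphere, $\cos\theta$ is uniformly distributed on $[-1,1]$. Hence, for radial $g$ and $t,r>0$,
\begin{equation}\label{mean}
\sinh t\,M^tg(x)=\frac1{2\sinh r}\int_{|t-r|}^{t+r}g(\la)\sinh\la\,d\la .
\end{equation}

\begin{lem}[Linear estimates]\label{lem-lin}
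Let $\varphi(x)=r/\sinh r$. The following hold on $\R\times\hth$.
\begin{enumerate}
\item[(i)] If the data satisfy \eqref{data}, then $|u^0|\le\varphi$.
\item[(ii)] If $|f(t,x)|\le V(r)\varphi(x)$, then $|Lf|\le\varphi\int_0^\infty\la V(\la)\,d\la$.
\end{enumerate}
\end{lem}

\begin{proof}
By time reversal and continuity we may take $t,r>0$.

(i) The geodesics in the definition of $M^t$ have unit speed, so $|\partial_tM^tu_0|\le M^t|\nabla u_0|$. By \eqref{data}, \eqref{mean} and the oddness of $\tanh$,
\[
|u^0|\le\cosh t\,M^t\big(|u_0|+|\nabla u_0|+|u_1|\big)
\le\frac{\coth t}{2\sinh r}\int_{t-r}^{t+r}\tanh\la\,d\la .
\]
The last integral is at most $2r\tanh t$, because
\[
\tanh(t+\sigma)+\tanh(t-\sigma)=\frac{\sinh2t}{\cosh^2t+\sinh^2\sigma}\le2\tanh t .
\]

(ii) By \eqref{mean},
\[
|Lf|\le\frac1{2\sinh r}\int_0^\infty\!\int_{|s-r|}^{s+r}\la V(\la)\,d\la\,ds .
\]
For fixed $\la$, the variable $s$ is confined to $[\la-r,\la+r]$, an interval of length $2r$. Integrating first in $s$ gives the claim.
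\end{proof}

\section{Global existence}\label{sec-ge}

We now prove Theorem \ref{thm-ge}. For large $R$, consider the complete metric space
\[
X=\Big\{u\in C(\R\times\hth):\ \|u\|:=\sup\frac{|u|}{\varphi}\le\frac12e^{-R}\Big\}.
\]
Since $\sinh r\ge r\cosh(r/2)$, every $u\in X$ satisfies $|u|\le e^{-R-r/2}$. By \eqref{upper} and the mean value theorem,
\[
|F(u)-F(v)|\lesssim(R+r/2)^{1-p}\,\varphi\,\|u-v\|,\qquad u,v\in X .
\]
As $p>3$, Lemma \ref{lem-lin}(ii) yields
\[
\|LF(u)-LF(v)\|\lesssim\|u-v\|\int_0^\infty\la\,(R+\la/2)^{1-p}\,d\la\lesssim R^{3-p}\|u-v\| .
\]
Fix $R$ so large that the resulting Lipschitz constant is at most $\frac12$, and put $\vep_0=\frac14e^{-R}$. For $|\vep|<\vep_0$ and $u\in X$, Lemma \ref{lem-lin}(i) and $F(0)=0$ give
\[
\|\vep u^0+LF(u)\|\le|\vep|+\tfrac12\|u\|\le\tfrac12e^{-R}.
\]
So $u\mapsto\vep u^0+LF(u)$ is a contraction of $X$, and its fixed point solves \eqref{nlw} on $\R\times\hth$. \qed

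\section{Formation of singularity}\label{sec-bu}

In this section $F$ is convex and satisfies \eqref{lower}. Consequently $F(s)>0$ for $s\ne0$, both $F(s)$ and $F(s)/s$ are nondecreasing for $s>0$, and for every $a>0$ there is $c_a>0$ with $F(s)\ge c_as^q$ on $[a,\infty)$.

The model \eqref{model} belongs to this class. Indeed, $g=(\sinh^{-1})^{1-p}$ is convex on $(0,\infty)$, being a convex decreasing function of a concave one. For $s>0$ we have $F_p(s)=s\,g(1/s)$, and so $F_p''(s)=s^{-3}g''(1/s)\ge0$. Since $F_p$ is even and $F_p(s)=o(|s|)$ at $0$, it is convex and $C^1$ on $\R$. Finally, \eqref{lower} holds with $q=p$.

We absorb $\vep$ into the data, and fix $t_0>0$ such that they are supported in $\{|x|\le t_0\}$.

\subsection{Local existence and uniqueness}\label{sub-loc}
For $0\le t\le K$ write $\|f(t)\|_K=\sup_{|x|\le K-t}|f(t,x)|$. By \eqref{kirch},
\[
\|Lf(t)\|_K\le\int_0^t\sinh(t-s)\,\|f(s)\|_K\,ds .
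\]
Since $F$ is locally Lipschitz, Gronwall's inequality shows that weak solutions of \eqref{nlw} are unique. If $F$ is modified outside $[-N,N]$ to be globally Lipschitz, the same estimate with $K=\infty$ makes the Picard iterates converge on every bounded time interval. Their limit is continuous, is supported in $\{|x|\le t+t_0\}$, and solves \eqref{nlw} as long as $|u|\le N$. As $N$ is arbitrary, \eqref{nlw} has a local solution which continues as long as it stays bounded. It remains to exclude global solutions.

\subsection{Blow-up of the solution}\label{sub-bu}
The key fact is that a global supersolution with zero data is trivial.

\begin{lem}[Supersolutions]\label{lem-key}
Let $F$ be as in Theorem \ref{thm-bu}. If $f\in C([0,\infty)\times\hth)$ and $v=Lf$ satisfy $f\ge F(v)$, then $v\equiv0$.
\end{lem}

Let us deduce Theorem \ref{thm-bu} from it. Suppose that $u=u^0+LF(u)$ on $[0,\infty)\times\hth$. By \eqref{kirch}, $u^0$ vanishes in the cone $\Gamma=\{t-|x|>t_0\}$, so $u=LF(u)$ there. Set
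\[
\chi(t,x)=\min\{1,(t-|x|-t_0)_+\},\qquad f=\chi F(u),\qquad v=Lf .
\]
The value $Lf(t,x)$ involves only points $(t-s,z)$ with $d(x,z)=s$. At these points $\chi(t-s,z)\le\chi(t,x)$, by the triangle inequality. Therefore
\[
0\le v\le\chi\,LF(u)=\chi u,\qquad\text{and so}\qquad F(v)\le F(\chi u)\le\chi F(u)=f .
\]
Lemma \ref{lem-key} gives $v=0$. Hence $f=(\partial_t^2-\Delta-1)v=0$, that is, $u=0$ in $\Gamma$. In particular,
\[
0=u(t,O)=\int_0^t\sinh s\,M^s[F(u(t-s))](O)\,ds\qquad\text{for all }t>t_0 .
\]
Since $F(u)$ is continuous and nonnegative, $u$ vanishes on the backward light cone of each point $(t,O)$ with $t>t_0$. These cones cover $(t_0,\infty)\times\hth$. Uniqueness, applied backward from time $t_0+1$, now gives $u\equiv0$. Thus the data are trivial, which proves Theorem \ref{thm-bu}. \qed

\subsection{Proof of Lemma \ref{lem-key}}
We use a standard fact about ordinary differential inequalities.

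\begin{lem}\label{lem-ode}
Let $a>0$, and let $y\in C^2([0,\infty))$ satisfy $y(0)=0$. If $y''\ge\frac14F(y)$ wherever $y>a$, then $y\le a$ everywhere.
\end{lem}

\begin{proof}
Otherwise $y(t_1)>a$ and $y'(t_1)>0$ at some time $t_1$. As $y$ is convex while it exceeds $a$, we have $y'\ge y'(t_1)$ on $[t_1,\infty)$, and $y\to\infty$. Multiplying $y''\ge\frac14c_ay^q$ by $y'$ and integrating, we get $y'\ge c\,y^{(q+1)/2}$ for large $t$, with $c>0$. Then the derivative of the positive function $y^{(1-q)/2}$ stays below a negative constant, which is impossible.
\end{proof}

Let $f,v$ be as in Lemma \ref{lem-key}. Then $f\ge0$, and so $v\ge0$. Given a nonzero function $0\le\psi\in C_c^2(\hth)$, put
\[
m=\int\psi\,dx,\qquad y(t)=\frac1m\int v(t,x)\psi(x)\,dx .
\]
Testing the equation for $v$ against $\psi$ gives $my''=\int(f\psi+v(\Delta+1)\psi)\,dx$ in the sense of distributions. The right side is continuous in $t$. Hence $y\in C^2$, $y(0)=0$, and
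\begin{equation}\label{test}
y''\ge\frac1m\int\big(F(v)\psi+v\,(\Delta+1)\psi\big)\,dx .
\end{equation}

For large $R$ we choose
\[
\psi=\frac{\sin^3(r/R)}{\sinh r}\quad\text{for }r\le\pi R,\qquad\psi=0\quad\text{for }r>\pi R .
\]
Then $\psi\in C_c^2$ and $m\le4\pi\int_0^{\pi R}\sinh r\,dr\le2\pi e^{\pi R}$. From \eqref{conj} and
\begin{equation}\label{sin}
(\sin^3)''=6\sin-9\sin^3\ge-9\sin^3\quad\text{on }[0,\pi]
\end{equation}
we get $(\Delta+1)\psi\ge-9R^{-2}\psi$. So \eqref{test} and Jensen's inequality give
\[
y''\ge F(y)-9R^{-2}y .
\]
Take $a=e^{-4R}$. Where $y>a$, we have $F(y)/y\ge F(a)/a\gtrsim R^{1-p}$. Because $p<3$, it follows that $F(y)\ge12R^{-2}y$ there, once $R$ is large. Thus Lemma \ref{lem-ode} applies, and for every $t\ge0$,
\[
\int v(t,x)\,R^3\psi(x)\,dx\le R^3ma\le2\pi R^3e^{(\pi-4)R}.
\]
As $R\to\infty$, the right side tends to $0$, while $R^3\psi\to r^3/\sinh r$, which is positive for $x\ne O$. By Fatou's lemma and continuity, $v\equiv0$. \qed

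\subsection{The critical power}
Subsections \ref{sub-loc} and \ref{sub-bu} use $p<3$ only through Lemma \ref{lem-key}. To prove Theorem \ref{thm-cr}, it therefore suffices to prove that lemma for $F=F_3$. We model the test function on the oscillating solutions of Euler's equation $\phi''+b\,r^{-2}\phi=0$, $b>\frac14$, as in Kneser's classical oscillation criterion. Let $\psi=\phi(r)/\sinh r$, where
\[
\phi(r)=\sqrt\xi\,\sin^3\big(\tfrac16\ln\xi\big)\quad\text{for }\xi:=1+r/R\le e^{6\pi},
\]
and $\phi=0$ otherwise. Again $\psi\in C_c^2$, and $m\le e^{CR}$ for large $R$. The identity
\[
\partial_\xi^2\big(\sqrt\xi\,h(\ln\xi)\big)=\xi^{-3/2}\big(h''-\tfrac14h\big)(\ln\xi),
\]
together with \eqref{conj} and \eqref{sin}, gives $(\Delta+1)\psi\ge-\frac12(R+r)^{-2}\psi$.

By \eqref{model}, $F_3(v)\ge(R+r)^{-2}v$ whenever $v\ge1/\sinh(R+r)$. Since $\sinh(R+r)\ge e^R\sinh r$, all $v\ge0$ satisfy
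\[
\frac v{(R+r)^2}\le F_3(v)+\frac{e^{-R}}{(R+r)^2\sinh r}.
\]
The integral of the last term against $\psi\,dx$ is $4\pi e^{-R}\int_0^\infty\phi\,(R+r)^{-2}\,dr\le8\pi e^{-R}/R$. For $R\ge8\pi$, \eqref{test} and Jensen's inequality thus give
\[
y''\ge\frac12F_3(y)-\frac{e^{-R}}{2m}.
\]
Take $a=e^{-R/2}/m$. Then $\sinh^{-1}(1/a)\lesssim R$, so $F_3(a)\gtrsim R^{-2}a$, and hence $F_3(a)\ge2e^{-R}/m$ for large $R$. Lemma \ref{lem-ode} yields $\int v\psi\,dx\le e^{-R/2}$ at every time. Since $(6R)^3\psi\to r^3/\sinh r$, Fatou's lemma gives $v\equiv0$ as before. \qed

\section{Appendix}

We recall the derivation of \eqref{kirch} by spherical means. For smooth $u_0,u_1,f$, standard linear theory provides a smooth solution $u$. Fix $x$, and put $w(t,s)=\sinh s\,M^s[u(t)](x)$, which is odd in $s$. Averaging over rotations about $x$ commutes with $\Delta$. So \eqref{conj}, in polar coordinates centered at $x$, gives
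\[
w_{tt}-w_{ss}=h,\qquad h(t,s):=\sinh s\,M^s[f(t)](x).
\]
Differentiating d'Alembert's formula at $s=0$, we find
\[
u(t,x)=w_s(t,0)=w_s(0,t)+w_t(0,t)+\int_0^th(t-s,s)\,ds ,
\]
which is \eqref{kirch}.

The formula is stable under locally uniform convergence of $u_0$, $\nabla u_0$, $u_1$ and $f$. By approximation, it defines a weak solution for $C^1\times C$ data and continuous $f$. For uniqueness on $[0,T)\times\hth$, let $\eta\in C_c^\infty((0,T)\times\hth)$, and solve $\partial_t^2\zeta-(\Delta+1)\zeta=\eta$ backward with $\zeta=0$ near $t=T$. By \eqref{kirch}, $\zeta$ has compact support in $[0,T)\times\hth$. Testing the difference of two weak solutions against $\zeta$ shows that it annihilates $\eta$, and hence vanishes.

\end{document}
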